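# Logarithmic and Power-Law Condensate Lifetimes in the Exact Dynamics of the Periodically Driven Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stability diagram of a condensate in the shaken two-dimensional Bose-Hubbard model from the full many-body Schrödinger equation. The filling $n_0$ is large, the interaction energy $g=Un_0$ and the drive are fixed, and all estimates are uniform in the volume. If the Floquet-Bogoliubov growth rate $\gamma$ is positive, a finite fraction of the atoms leaves the condensate at a time $\simeq\ln n_0/2\gamma$, which we determine up to an additive constant. If $\gamma=0$, the condensate survives for a power of $n_0$, and in the strictly stable phase it relaxes to a prethermal periodic state. For circular shaking we also locate the boundary between the two behaviors nonperturbatively.

---

Shaking an optical lattice renormalizes the hopping, but in an interacting gas it can also destroy the condensate. Bukov, Gopalakrishnan, Knap and Demler [1] studied this competition in a conserving approximation that omits quasiparticle collisions. They proposed that the condensate is stable when the frequency $\Omega$ exceeds twice the drive-renormalized Bogoliubov bandwidth $W_{\rm ave}$. Lellouch *et al.* [2] showed that this criterion needs revision, because the relevant resonance involves two photons, and computed growth rates from the linearized equations. Their theory has since been applied to circular [3] and multi-tone [4] drives.

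These works do not control the terms they neglect, and existing theorems do not apply. Prethermalization bounds [5] assume bounded local interactions and high frequency. Long-time derivations of Bogoliubov dynamics concern undriven gases that are either confined to a fixed volume [6] or dispersing [7]. Large volumes have been treated when they are small compared with a power of the density [8], or on bounded time intervals [9]. In an infinite driven system there is no conserved energy, and large fluctuations always occur somewhere.

In this work we prove that, at large filling, the linear stability diagram governs the exact quantum dynamics in arbitrarily large systems. The lifetime is logarithmic in $n_0$ on one side of the boundary and at least a power of $n_0$ on the other.

*Model.—* On an $L\times L$ torus, the rotating-frame Hamiltonian is

$$H(t)=-J_0\sum_{x,\mu}\big(e^{i\mathcal A_\mu(t)}b^\dagger_{x+\mu}b_x+{\rm h.c.}\big)+\frac U2\sum_xn_x(n_x-1),\qquad U=\frac g{n_0}>0 .$$

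Here $\mathcal A$ is periodic and piecewise continuous, and $T$ is a common period of $\cos\mathcal A_1$ and $\cos\mathcal A_2$. The circular drive of Ref. [1] has $\mathcal A=\zeta(\sin\Omega t,-\cos\Omega t)$, $T=\pi/\Omega$ and $J_{\rm ave}=J_0\mathcal J_0(\zeta)$. We allow $J_0<0$, which is gauge equivalent to a condensate at $(\pi,\pi)$.

The initial state is a Bogoliubov ground state of the undriven lattice, with interaction energy $g_0\ge0$. It is the pure Gaussian state with $\langle b_x\rangle=\sqrt{n_0}$ in which the quadratures $({\rm Re}\,b,{\rm Im}\,b)$ have covariance $\Sigma_k/4$, where

$$\Sigma_k={\rm diag}(\sigma_k,\sigma_k^{-1}),\qquad \sigma_k^2=\frac{e_k}{e_k+2g_0},\qquad e_k=2|J_0|\sum_\mu(1-\cos k_\mu),$$

and $\sigma_0=1$. The choice $g_0=g$ gives the quench of Ref. [1], and $g_0=0$ gives a coherent state. We measure the depletion

$$D(t)=\frac1{n_0L^2}\sum_{k\ne0}\langle n_k\rangle_t .$$

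The condensate fraction is $1-D+O(1/n_0)$.

*Method.—* The Husimi function is a probability density, and for this model it obeys an exact second-order equation (cf. Ref. [10]). A pointwise differential inequality for a function on phase space therefore gives a bound on a quantum expectation value. We construct such a Lyapunov function, supported mainly in the backward light cone of one site.

The ingredients have classical precedents: adapted Lyapunov norms, domain-of-dependence estimates, and the bootstrap from linear to nonlinear instability [11]. Here they are combined to control an infinite quantum system, whose phase-space evolution has no trajectories.

*Stability diagram.—* Up to a scalar phase, the linearized equation for the quadratures of mode $k$ is

$$\dot z=\begin{pmatrix}0&\epsilon_k(t)\\-\epsilon_k(t)-2g&0\end{pmatrix}z,\qquad \epsilon_k(t)=2J_0\sum_\mu(1-\cos k_\mu)\cos\mathcal A_\mu(t).\tag{1}$$

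Let $\Phi_k(t,s)$ be its propagator and $M_k=\Phi_k(T,0)$. Let $e^{\gamma_kT}$ be the spectral radius of $M_k$, and put $\gamma=\max_k\gamma_k$ over the Brillouin zone. There are three cases:

- *Unstable*: $\gamma>0$.
- *Strictly stable*: $|{\rm tr}\,M_k|<2$ for all $k\neq0$, and both time averages $\overline{J_0\cos\mathcal A_\mu}$ are positive.
- *Marginal*: all remaining cases, which have $\gamma=0$.

**Theorem 1.** *For the circular drive:*

1. *If $J_{\rm ave}<0$, the system is unstable.*
2. *If $J_{\rm ave}>0$ and $\Omega>8J_{\rm ave}+2g$, it is strictly stable, for every $\zeta$ and $g$.*
3. *If $\Omega<8J_{\rm ave}$ and $0<\zeta\le\sqrt2\pi$, it is unstable for all sufficiently small $g$.*
4. *If $J_0>0$ and $0<\zeta\le\pi/2$, then for every $g$ there is a single threshold $\Omega_c\in(8J_{\rm ave},8J_{\rm ave}+2g)$. The system is unstable for all $\Omega<\Omega_c$ and strictly stable for all $\Omega>\Omega_c$. The threshold is the largest frequency at which $M_{(\pi,\pi)}=-1$.*

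At weak coupling the boundary thus lies at $W_{\rm ave}\simeq8J_{\rm ave}$, half the value in Ref. [1] and in line with the perturbative analysis of Ref. [2]. For example, the point $\Omega=10J_0$, $\zeta=0.8$, classified as unstable in Ref. [1], is strictly stable whenever $g<J_0$.

*Condensate evolution.—* Bogoliubov theory predicts the occupations

$$n^B_k(t)=\tfrac14\big(\|\Phi_k(t,0)\Sigma_k^{1/2}\|_2^2-2\big),$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Let $D_B$ be the corresponding depletion. Our main result compares it with the exact one.

**Theorem 2.** *Fix $J_0,g,g_0$ and the drive. Let $n_0$ be large and $L\ge n_0^{1/5}$. All constants are independent of $n_0$, $L$ and $t$.*

*(a) In the unstable case, whenever $D_B(t)\le1$,*

$$|D(t)-D_B(t)|\le C\,[D_B(t)+1/n_0]^{3/2}.\tag{2}$$

*For each sufficiently small fixed $\delta>0$, the first time $t_\delta$ at which $D=\delta$ lies within a constant of the first time at which $D_B=\delta$. Moreover,*

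$$\frac{\ln n_0}{2\gamma}-C_\delta\le t_\delta\le\frac{\ln n_0+2\ln\ln n_0}{2\gamma}+C_\delta .$$

*(b) In the strictly stable case, for every $\alpha<1/5$, $D(t)\le n_0^{-4/5}$ for all $t\le n_0^\alpha$. If $\alpha<1/6$, then $D(t)=D_B(t)+o(1/n_0)$ uniformly for $t\le n_0^\alpha$.*

*(c) In the marginal case, for every $\alpha<1/9$, $D(t)\le n_0^{-2/3}$ for all $t\le n_0^\alpha$.*

*Momentum distribution.—* We prove the comparisons in (a) and (b) for each Fourier coefficient

$$\mathcal G_y(t)=L^{-2}\sum_k(1-\cos k\cdot y)\langle n_k\rangle_t=\tfrac12\langle(b_0-b_y)^\dagger(b_0-b_y)\rangle_t .$$

Averaging $\mathcal G_y$ over $y$ gives $n_0D$. The comparison also establishes the prethermal steady state.

**Corollary.** *In the strictly stable case there are $T$-periodic functions $\mathcal G_y^\infty$, independent of $n_0$, with the following property. For fixed $y$ and $\alpha<1/6$,*

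$$\limsup_{L\to\infty}|\mathcal G_y(t)-\mathcal G^\infty_y(t)|\to0\quad\text{as }t,n_0\to\infty\text{ with }t\le n_0^\alpha.$$

*Discussion.—* Collisions do not move the boundary between logarithmic and longer lifetimes. Since Theorem 2 allows any waveform, it also turns linear drive design into a many-body statement. For instance, the ideal pulsed drive of Ref. [4], applied along both axes, has constant $\cos\mathcal A_\mu$. If $J_0\cos\mathcal A_\mu>0$, one may take $T$ arbitrarily small, so the drive is strictly stable at every frequency and part (b) applies.

The results are asymptotic in $n_0$ and concern a single band. They do not cover fillings of order one. We do not expect the exponents in (b) and (c) to be optimal, and we prove no upper bound on the lifetime in those cases.

Below, $h=1/n_0$, and $c,C$ denote positive constants that may change from line to line.

## A. Stability analysis

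Write $z=|z|(\cos\varphi,-\sin\varphi)$, where $\varphi$ is the Prüfer angle. Equation (1) becomes

$$\dot\varphi=\epsilon_k+2g\cos^2\varphi,\qquad \partial_t\ln|z|=g\sin2\varphi .\tag{3}$$

If every solution advances by an angle in $(0,\pi)$ during one period, then $M_k$ has no real eigenvector, so $|{\rm tr}\,M_k|<2$. First-order perturbation theory about $k=0$ gives

$$M_k=\begin{pmatrix}1&0\\-2gT&1\end{pmatrix}+O(|k|^2),\qquad {\rm tr}\,M_k=2-2gT^2\bar\epsilon_k+O(|k|^4).\tag{4}$$

**Proof of Theorem 1.** Item 1 follows from (4). By (3), the advance lies between $\bar\epsilon_kT$ and $(\bar\epsilon_k+2g)T$. Since $0<\bar\epsilon_k\le8J_{\rm ave}$ for $k\neq0$, item 2 follows.

For the remaining items, write

$$\epsilon_k=a(c_1+c_2)+\xi(c_1-c_2),\qquad c_\mu=\cos\mathcal A_\mu,\qquad a\pm\xi=2J_0(1-\cos k_{1,2}).$$

The function

$$c_1-c_2=2\sin\frac{\zeta(\cos\Omega t+\sin\Omega t)}2\,\sin\frac{\zeta(\cos\Omega t-\sin\Omega t)}2$$

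is even and changes sign under $t\to t+T/2$. For $0<\zeta\le\sqrt2\pi$ it is positive on $|t|<T/4$.

*Item 3.* Choose $a$ so that $\bar\epsilon_k+g=\Omega$. For small $g$, the parameter $\xi$ can vary in a fixed interval around zero. Put $\Theta=\int_0^t(\epsilon_k+g)$ and $w=e^{i\Theta}(z_1+iz_2)$. Then $\dot w=-ige^{2i\Theta}\bar w$ and $\Theta(T)=\pi$. Hence $M_k$ has eigenvalues $-1\pm g|I(\xi)|+O(g^2)$, where

$$I(\xi)=\int_0^Te^{2i\Theta}dt\Big|_{g=0}.$$

The function $I$ is entire. As $\xi\to-i\infty$, the integral concentrates at $t=T/4$, the unique maximum of $\int_0^t(c_1-c_2)$. Thus $I\not\equiv0$, and some admissible real $\xi$ gives an unstable mode.

*Item 4.* Now $c_\mu\ge0$ and $c_1+c_2>0$. In the time variable $\Omega t$, the right side of the angle equation increases with $a\pm\xi$ and decreases with $\Omega$.

Take $\xi=0$, so that $\epsilon_k$ is even and has period $T/2$. Consider the solution with $\varphi(0)=0$ and the condition

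$$\varphi(T/2)=\pi/2.\tag{5}$$

If (5) holds, reflection about $T/2$ gives $\varphi(T-t)=\pi-\varphi(t)$ and $|z(T-t)|=|z(t)|$. Then $z(t)$ and $z(t+T/2)$ are independent antiperiodic solutions. Thus $M_k=-1$, and every advance equals $\pi$.

At $a=4J_0$, monotonicity and (3) show that (5) holds at exactly one frequency $\Omega_c$, which lies in the stated interval. For $\Omega>\Omega_c$, comparison with this case puts every advance in $(0,\pi)$ for all $k\ne0$.

For $\Omega<\Omega_c$, we have $\varphi(T/2)>\pi/2$ at $a=4J_0$ and $\varphi(T/2)<\pi/2$ at $a=0$. So (5) holds at an interior value of $a$. There,

$$\partial_\xi\varphi(T)=|z(T)|^{-2}\int_0^T(c_1-c_2)|z|^2dt<0,$$

because $|z|$ increases on $[0,T/2]$ by (3). For the shifted solution the sign is opposite. For small $\xi\ne0$ the advance therefore takes values on both sides of $\pi$, and equals $\pi$ in two distinct directions. Thus $M_k\ne-1$ has two independent real eigenvectors with negative eigenvalues, and $\gamma>0$. ∎

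We next bound the propagator for a general drive. Let $\mathsf B(t)$ be the real-space linearized generator, and $\Phi(t,s)$ its propagator. The symbol of $\Phi$ is $\Phi_k$ times a phase. Write $({\rm div}F)_x=\sum_\mu(F_{x,\mu}-F_{x-\mu,\mu})$. In the unstable case define

$$S(\tau)=L^{-2}\sum_{k:\,\gamma_k\ge0.8\gamma}e^{2\gamma_k\tau}.$$

A fixed fraction of the momenta has $\gamma_k\ge0.9\gamma$. Consequently,

$$ce^{1.8\gamma\tau}\le S\le e^{2\gamma\tau},\qquad 1.6\gamma\le\dot S/S\le2\gamma.\tag{6}$$

**Lemma 1.** *For all $s$, with $\Phi=\Phi(s+\tau,s)$:*

- $L^{-2}\sum_k\|\Phi_k(1+\Sigma_k)^{1/2}\|_2^2\le V(\tau)$.
- *The kernel of $\Phi$ has $\ell^1$ norm at most $C(1+\tau)V(\tau)^{1/2}$.*
- *The kernel of $(F,F')\mapsto\Phi({\rm div}F,F')$ has $\ell^1$ norm at most $G(\tau)$.*

| Case | $V(\tau)$ | $G(\tau)$ |
|---|---|---|
| unstable | $CS(\tau)$ | $Ce^{1.1\gamma\tau}$ |
| strictly stable, $\tau\le L$ | $C\ln(2+\tau)$ | $C(1+\tau)$ |
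| marginal | $C(1+\tau)^2$ | $C(1+\tau)^2$ |

*In the unstable case, also $c\,hS(t)\le D_B(t)+h\le ChS(t)$.*

*Proof.* The generator is bounded and has range one. Estimating it in $\ell^1$ with weight $e^{|y|}$ shows that sites beyond distance $C(1+\tau)$ contribute $O(1)$ to each kernel. By Cauchy-Schwarz, each $\ell^1$ norm is at most $C(1+\tau)$ times the $\ell^2$ norm, plus $C$. It remains to bound the symbols. Note that $L^{-2}\sum_k\sigma_k^{-1}\le C$.

Since $\det M_k=1$, we have $\|\Phi_k\|\le C(1+\tau)e^{\gamma_k\tau}$. In the unstable case, the modes entering $S$ have uniformly separated eigenvalues and stay away from $k=0$. For them $\|\Phi_k\|\asymp e^{\gamma_k\tau}$ and $\sigma_k\ge c$. The other modes obey $\|\Phi_k\|\le Ce^{0.9\gamma\tau}$. This proves the unstable and marginal claims.

In the strictly stable case, write ${\rm tr}\,M_k=2\cos\phi_k$. By (4), $\sin\phi_k\ge c|k|$. Also,

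$$M_k^m=\cos m\phi_k+\frac{\sin m\phi_k}{\sin\phi_k}(M_k-\cos\phi_k).\tag{7}$$

Equations (4) and (7) show that ${\rm diag}(|k|,1)^{-1}M_k^m\,{\rm diag}(|k|,1)$ is bounded. The same holds for propagators over part of a period. Hence all entries of $\Phi_k$ are bounded except the lower left one, which is at most $C\min(1+\tau,|k|^{-1})$. Summing its square over $k$ gives $V$. The symbol of ${\rm div}$ is $O(|k|)$, which gives $G$. ∎

## B. Exact equation of motion in phase space

Let $\mathbb E_t$ denote the average over the Husimi function $Q_t(\beta)\propto|\langle\beta|\Psi_t\rangle|^2$, where $|\beta\rangle$ is a coherent state. Set $\psi=\beta/\sqrt{n_0}$ and $\eta=\psi-1$. All moments of the total particle number are finite and conserved. Thus $Q_t$ is a Schwartz function and we may integrate by parts. It is also translation invariant.

Left multiplication of the density matrix by $b_x^\dagger$ and $b_x$ acts on $Q$ as $\bar\beta_x$ and $\beta_x+\partial_{\bar\beta_x}$. Define

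$$\partial_x^\rho=|\psi_x|^2\frac{\partial}{\partial|\psi_x|^2},\qquad \partial_x^\theta=\frac{\partial}{\partial\arg\psi_x}.$$

The interaction then contributes $U\sum_x\partial^\theta_x(|\beta_x|^2-\frac12+\partial_x^\rho)Q$ to $\partial_tQ$. The hopping contributes its classical Liouville term.

Adding a time-dependent multiple of the particle number to $H$ does not affect our observables. With a suitable choice, taking adjoints gives

$$\partial_t\mathbb E_tf=\mathbb E_t\mathcal Lf,\qquad \mathcal L=\mathcal L_1+gh\sum_x\partial_x^\rho\partial_x^\theta,\tag{8}$$

where $\mathcal L_1$ is differentiation along

$$\dot\psi_x=iJ_0\sum_\mu\big[e^{i\mathcal A_\mu}(\psi_{x-\mu}-\psi_x)+e^{-i\mathcal A_\mu}(\psi_{x+\mu}-\psi_x)\big]-ig(|\psi_x|^2-1)\psi_x .$$

The linearization of this flow at $\psi=1$, acting on $({\rm Re}\,\eta,{\rm Im}\,\eta)$, is $\mathsf B$. Its symmetric part is the on-site matrix $-g\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

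At $t=0$, the field $\eta$ is centered and Gaussian with covariance $h(1+\Sigma)/4$. Antinormal ordering gives, for $y\ne0$,

$$\mathbb E_t|\psi_0-\psi_y|^2=2h(\mathcal G_y+1).\tag{9}$$

Number conservation gives $\mathbb E_t|\psi_x|^2\le C$.

Fix a smooth map $X:\mathbb C\to\mathbb R^2$, supported in $|\psi|\le2$, such that

$$X(\psi)=\big(\tfrac12(|\psi|^2-1),\arg\psi\big)\quad\text{for }|\psi-1|\le\tfrac14 .$$

Put $X_x=X(\psi_x)$ and $R=\mathcal LX-\mathsf BX$, and let $\bar\eta_x=\max_{|y-x|\le1}|\eta_y|$. Near $\psi=1$ we have $\partial^\rho\partial^\theta X=0$. Taylor expansion there, and compact support elsewhere, give

$$|X_x-\eta_x|\le C\min(|\eta_x|,|\eta_x|^2),\qquad |R_x|\le C\min(\bar\eta_x,\bar\eta_x^2).\tag{10}$$

The continuity equation reads

$$\mathcal L\tfrac12|\psi_x|^2=-({\rm div}j)_x,\qquad j_{x,\mu}=J_0\,{\rm Im}\big(e^{-i\mathcal A_\mu}\bar\psi_x\psi_{x+\mu}\big).$$

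On bonds where both endpoints have $|\eta|\le1/4$, let $-F$ be the remainder of the first-order Taylor expansion of $j$ in $X$. On other bonds let $F=0$. Then the first component of $R$ satisfies

$$R^{(1)}_x=({\rm div}F)_x\ \text{ if }\bar\eta_x\le\tfrac14,\qquad |F_{x,\mu}|\le C\min(1,|\eta_x|^2+|\eta_{x+\mu}|^2).\tag{11}$$

## C. Control of the fluctuations, uniformly in the volume

Let $\kappa>0$ be small. We use the following time ranges and scales $r$.

| Case | Times | $r(t)^2$ |
|---|---|---|
| unstable | $hS(t)\le C$ | $hS(t)$ |
| strictly stable | $t\le n_0^\alpha$, $\alpha<1/5$ | $n_0^{\alpha+\kappa-1}$ |
| marginal | $t\le n_0^\alpha$, $\alpha<1/9$ | $n_0^{3\alpha+\kappa-1}$ |

**Lemma 2.** *For every $q\ge1$,*

$$\mathbb E_t\min(1,|\eta_0|)^q\le C_qr(t)^q,\qquad \mathbb E_t\big[|\eta_0|^2\,\mathbf 1(|\eta_0|>\tfrac14)\big]\le C_qr(t)^q .$$

*Proof.* Fix the final time $t$, a large even integer $p$, and $\nu=0.7\gamma$. For $s\le t$ and a speed $v$ to be chosen, define

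$$\omega(s,y)=\exp\big\{p\nu(t-s)-[\,|y|-v(t-s)-2\,]_+\big\},\qquad \|Z\|_s^p=\sum_{y,i}\omega(s,y)\big(Z_y^{(i)}\big)^p .$$

Here $|y|$ is the graph distance from the origin. The *cone* at time $s$ is the set $|y|\le v(t-s)+2$.

Choose a smooth function $P(\psi)\asymp|\psi-1|^p$, equal to $|\psi-1|^p$ for $|\psi|\le2$ and to $|\psi|^p$ for $|\psi|\ge3$. The Lyapunov function is $\mathcal F_s=\mathcal K_s+c_0\mathcal E_s$, with

$$\mathcal K_s=\int_s^t\|\Phi(u,s)X\|_u^p\,du,\qquad \mathcal E_s=\sum_y\omega(s,y)P(\psi_y).$$

Split $\mathcal I=\sum_y\omega(s,y)|\eta_y|^p$ as $\mathcal I^{\rm in}+\mathcal I^{\rm out}$, according to whether $y$ lies in the cone. In Steps 1–4 we assume $\mathcal F_s\le2\lambda^p$. The constant $\lambda$ is small enough that this forces $|\eta_y|\le1/4$ throughout the cone.

*Step 1: dissipation.* Differentiating the lower limit of $\mathcal K_s$ gives $-\|X\|_s^p\le-c\,\mathcal I^{\rm in}$. Since $P$ is rotation invariant at large amplitude, $|\mathcal L_1P(\psi_y)|\le C\bar\eta_y^p$ everywhere. Furthermore, $\partial_s\omega\le0$, and $\partial_s\omega\le-v\omega$ outside the cone. Hence

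$$-\|X\|_s^p+c_0(\partial_s+\mathcal L_1)\mathcal E_s\le-c\,\mathcal I^{\rm in}+c_0C\,\mathcal I-c_0cv\,\mathcal I^{\rm out}\le-\tfrac c2\,\mathcal I,\tag{12}$$

provided $c_0$ is small and $v\ge1/c_0$. These constants do not depend on $v$.

*Step 2: the nonlinearity outside the cone.* In $(\partial_s+\mathcal L)\mathcal K_s$, the linear terms cancel. By Hölder's inequality, the contribution of $R$ is at most

$$p\int_s^t\|\Phi(u,s)X\|_u^{p-1}\,\|\Phi(u,s)R\|_u\,du .\tag{13}$$

Let $\chi$ be the indicator of $|x|\le v(t-s)+1$. Put $R^{\rm in}=({\rm div}(\chi F),\chi R^{(2)})$ and $R^{\rm out}=R-R^{\rm in}$. By (10) and (11), $R^{\rm out}$ vanishes for $|x|\le v(t-s)$, and $\|R^{\rm out}\|_s^p\le C\mathcal I$.

Neighboring weights differ by at most a factor $e$. Thus $\|\Phi(u,s)X\|_u\le e^{C_0(u-s)}\|X\|_s$, with $C_0$ independent of $v$.

Removing the positive part in the definition of $\omega$ gives a larger weight. The new weight is comparable to $\omega$ on the support of $R^{\rm out}$, and it decays in time at rate at least $v$. Therefore

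$$\|\Phi(u,s)R^{\rm out}\|_u\le Ce^{(C_0-v/p)(u-s)}\|R^{\rm out}\|_s .$$

The contribution of $R^{\rm out}$ to (13) is at most $C\mathcal I/(v/p-pC_0)$. We fix $v$ so large that (12) absorbs it.

*Step 3: the nonlinearity inside the cone.* We have

$$\Big(\sum_{\rm cone}|\eta_y|^{2p}\Big)^{1/p}\le Ce^{-2\nu(t-s)}\mathcal F_s^{2/p}.$$

Lemma 1, with Young's and Hölder's inequalities, then bounds the contribution of $R^{\rm in}$ to (13) by $C\Gamma(s)\mathcal F_s^{1+1/p}$, where

$$\Gamma(s)=e^{-2\nu(t-s)}\Big[\int_s^te^{p\nu(t-u)}G(u-s)^pdu\Big]^{1/p}.$$

*Step 4: the second-order term.* Define $m(u)=\sum_y\omega(u,y)\le C(1+t-u)^2e^{p\nu(t-u)}$ and

$$\Lambda(s)=h\Big[m(s)+\int_s^tm(u)V(u-s)^{p/2}du\Big]^{2/p}.$$

Each component of $\Phi(u,s)X$ has the form $Y=\langle f,X\rangle$ with $\|f\|_2^2\le V(u-s)$. The part of $\mathcal LY^p$ not already contained in $\mathsf BX+R$ is at most $ChY^{p-2}V(u-s)$. Also, $|\partial^\rho\partial^\theta P|\le C|\eta|^{p-2}$. Hölder's inequality and Steps 1–3 now give

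$$(\partial_s+\mathcal L)\mathcal F_s\le C\Gamma\mathcal F_s^{1+1/p}+C\Lambda\mathcal F_s^{1-2/p}.\tag{14}$$

The derivative $\partial_x^\theta\mathcal F_s$ vanishes for $|\psi_x|\ge3$. Elsewhere, both vector fields have bounded coefficients. Minkowski's and Hölder's inequalities therefore also give

$$h\sum_x|\partial_x^\rho\mathcal F_s\,\partial_x^\theta\mathcal F_s|\le C\Lambda\mathcal F_s^{2-2/p}.\tag{15}$$

*Step 5: averaging.* Take $\lambda=c/(1+\int_0^t\Gamma)$. Let $\varpi$ be smooth and concave, with $\varpi(z)=z$ for $z\le\lambda^p$. Require it to be constant for $z\ge2\lambda^p$, with $|\varpi''|\le C\lambda^{-p}$. Its derivatives vanish wherever (14) and (15) have not been proved.

For $\mathcal M(s)=\mathbb E_s\varpi(\mathcal F_s)$, Eq. (8) and Jensen's inequality yield

$$\dot{\mathcal M}\le C\lambda\Gamma\mathcal M+C\Lambda\mathcal M^{1-2/p}.$$

Initially, $\langle f,\eta\rangle$ is Gaussian with variance at most $hV$. Replacing $\eta$ by $X$ changes its $L^p$ norm by at most $Ch\|f\|_1$. This is at most $C\sqrt{hV}$, by Lemma 1 and $t\le\sqrt{n_0}$. Hence $\mathcal M(0)\le C\Lambda(0)^{p/2}$.

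We apply Gronwall's inequality to $\mathcal M^{2/p}$ and use $\mathcal F_t\ge c|\eta_0|^p$. This gives

$$\mathbb E_t\min(\lambda,|\eta_0|)^p\le CB^{p/2},\qquad B=\Lambda(0)+\int_0^t\Lambda(s)\,ds.\tag{16}$$

In the unstable case, $\Gamma(s)\le Ce^{-0.3\gamma(t-s)}$, so $\lambda\ge c$. By (6), $\Lambda(s)\le ChS(t-s)$ and $B\le ChS(t)$. The first claim follows.

When $\gamma=0$, we have instead

$$B\le Ch(1+t)^{1+6/p}V(t),\qquad B/\lambda^2\le Ch(1+t)^{3+8/p}V(t)G(t)^2 .$$

In the stated time ranges and for large $p$, this gives $B\le Cr^2$ and $B/\lambda^2\le Cn_0^{-c'}$, with $c'>0$ independent of $p$. By (16),

$$\mathbb E_t\min(1,|\eta_0|)^q\le CB^{q/2}+C(B/\lambda^2)^{p/2}.$$

Taking $p$ large proves the first claim here too.

*Step 6: large amplitudes.* Let $\ell\ge0$ be smooth, with $\ell(I)=0$ for $I\le4$ and $\ell(I)=I$ for $I\ge9$. By the continuity equation and translation invariance,

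$$\partial_t\mathbb E_t\ell(|\psi_0|^2)=2\sum_\mu\mathbb E_t\big[\big(\ell'(|\psi_\mu|^2)-\ell'(|\psi_0|^2)\big)j_{0,\mu}\big].$$

The integrand vanishes unless one amplitude is at least 2 and one is at most 3. The right side is therefore at most

$$C\,\mathbb E_t\big[|\psi_0|\mathbf 1(|\psi_0|\ge2)\big]\le C\,\mathbb P_t(|\eta_0|\ge1)^{1/2}.$$

By the first claim, this is $O(r^q)$ for every $q$. The initial value is a Gaussian tail and obeys the same bound. Time integration costs a constant in the unstable case, by (6), and a fixed power of $1/r$ otherwise. This proves the second claim. ∎

By (9) and Lemma 2, $D\le2\,\mathbb E_t|\eta_0|^2\le Cr^2$. For small $\kappa$, this proves Theorem 2(c) and the first assertion of (b).

## D. Comparison with Bogoliubov theory

Consider the unstable or strictly stable case. Fix $y\ne0$ and a component $i$. Define $f_t$ by $\langle f_t,X\rangle=X_0^{(i)}-X_y^{(i)}$, and put

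$$f_s=\Phi(t,s)^{\mathsf T}f_t,\qquad Y_s=\langle f_s,X\rangle .$$

By Lemma 2, (10) and (11), both $F$ and $R^{(2)}$ are $O(r^2)$ in mean square. The difference $R^{(1)}-{\rm div}F$ is $O(r^q)$ for every $q$. Lemma 1 therefore gives

$$\big(\mathbb E_s\langle f_s,R\rangle^2\big)^{1/2}\le CG(t-s)r(s)^2 .$$

Up to errors $O(\min(1,|\eta|))$, we have $\partial^\rho X=(\frac12,0)$ and $\partial^\theta X=(0,1)$. The remaining second-order contribution to $\partial_s\mathbb E_sY_s^2$ is thus

$$gh\sum_xf^{(1)}_{s,x}f^{(2)}_{s,x}+O\big(hV(t-s)r(s)\big).$$

By the form of the symmetric part of $\mathsf B$, the first term equals $\partial_s(h\|f_s\|_2^2/4)$. Hence

$$\Big|\partial_s\Big(\mathbb E_sY_s^2-\frac h4\|f_s\|_2^2\Big)\Big|\le CG(t-s)r(s)^2\,(\mathbb E_sY_s^2)^{1/2}+ChV(t-s)r(s).\tag{17}$$

Introduce

$$E_0=\sqrt{hV(t)},\qquad E_1=r(t)^2+\int_0^tG(t-s)r(s)^2ds,\qquad E_2=h\int_0^tV(t-s)r(s)\,ds.$$

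Replacing $X$ by $\eta$ changes $Y$ in mean square by at most $Ch\|f_0\|_1\le CE_1$ at time $0$, and by at most $Cr(t)^2\le CE_1$ at time $t$.

Integrating (17) first gives $\sup_s(\mathbb E_sY_s^2)^{1/2}\le C(E_0+E_1+\sqrt{E_2})$. Inserting this back into (17) gives

$$\mathbb E_t\langle f_t,\eta\rangle^2=\frac h4\big(\|f_t\|_2^2+\|\Sigma^{1/2}f_0\|_2^2\big)+O(E_0E_1+E_1^2+E_2).$$

Let $\mathcal G_y^B$ be $\mathcal G_y$ evaluated with $n_k^B$. Summed over $i$, the main term is exactly $2h(\mathcal G_y^B+1)$. By (9), uniformly in $y$,

$$h\,|\mathcal G_y(t)-\mathcal G^B_y(t)|\le C(E_0E_1+E_1^2+E_2).\tag{18}$$

Averaging over $y$ gives the same bound for $|D-D_B|$.

**Proof of Theorem 2(a).** By (6), $E_0\le Cr$, $E_1\le Cr^2$ and $E_2\le Cr^3$, with $r=r(t)$. Since $r^2\asymp D_B+h$, Eq. (18) proves (2).

For small $\delta$, both $D$ and $D_B$ therefore first reach $\delta$ when $hS\asymp\delta$. By (6), such times fill an interval of bounded length.

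The rate $\gamma_k$ is Lipschitz near its maximum. Counting momenta within $O(1/t)$ of that maximum gives $S(t)\ge ce^{2\gamma t}/(1+t)^2$ for $t\le L$. Together with $S\le e^{2\gamma t}$, this gives the bounds on $t_\delta$. ∎

**Proof of Theorem 2(b), second assertion.** Here

$$E_0\le C\sqrt{h\ln n_0},\qquad E_1\le Chn_0^{3\alpha+\kappa},\qquad E_2\le Chn_0^{(3\alpha+\kappa-1)/2}\ln n_0 .$$

For $\alpha<1/6$ and small $\kappa$, the right side of (18) is $o(h)$. ∎

**Proof of the Corollary.** By (18), it suffices to treat $\mathcal G_y^B$, whose momentum sum becomes an integral as $L\to\infty$. For $0\le t'<T$, Eq. (7) gives

$$n_k^B(mT+t')=n_k^\infty(t')+{\rm Re}\big[w_k(t')e^{2im\phi_k}\big],$$

with both coefficients $O(|k|^{-2})$. The factor $1-\cos k\cdot y$ makes them bounded. The phase $\phi_k$ is analytic and nonconstant for $k\neq0$, so its gradient is nonzero almost everywhere. By the Riemann-Lebesgue lemma, the oscillating integral tends to zero, uniformly in $t'$. The term $n_k^\infty$ defines $\mathcal G_y^\infty$. ∎
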